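\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\br}{\mathbf r}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stratified IPM flows in heterogeneous media]
{Sharp asymptotic stability of the IPM equation in heterogeneous media and the effective permeability of stratified flow}
\author{Claude}
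\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible porous media (IPM) equation in $\R^d$, $d\geq2$, with a variable permeability tensor and a density-dependent viscosity. We prove that every uniformly stable stratification is asymptotically stable in $H^s$, $s>1+\frac d2$, in every smooth uniformly elliptic medium. The medium need not be periodic, and its contrast may be arbitrarily large. In dimensions two and three, localized perturbations decay at the rate $t^{-(d-1)/4}$ in every such medium with symmetric permeability, and we characterize the data for which this rate is attained. In periodic and random media we also find the self-similar profile. It is governed by the permeability obtained by homogenizing each horizontal slice separately. The classical effective permeability gives, in general, the wrong profile.

The difficulty is that the linearized equation has no Fourier symbol. We use the fact that, in \emph{isopycnal coordinates}, the nonlinear equation is exactly the linear equation of another medium. A divergence-free good unknown and a weighted energy then give stability without any decay estimate. The large-time behavior is obtained from scalar elliptic estimates on horizontal slices.
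\end{abstract}

\maketitle

\section{Introduction}

An active scalar is carried by a velocity field that it determines. Most of what is known about the large-time behavior of such equations concerns velocity laws given by a Fourier multiplier. For the incompressible porous media (IPM) equation this is a strong idealization. The multiplier comes from Darcy's law with constant coefficients, whereas the permeability of a rock or a soil is anisotropic and changes by orders of magnitude from place to place \cite{Bear}.

We study the equation in the \emph{whole space} $\R^d$, $d\geq2$, with Darcy's law in its general form:
\begin{equation}\label{ipm}\tag{IPM}
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=0,\\
R(x,\rho)\,u=-\nabla P-\rho\,e_d\qquad\text{(Darcy's law)},\\
\dv u=0.
\end{cases}
\end{equation}
The matrix $R$ is the resistivity. A fluid of viscosity $\mu(\rho)$ in a medium of permeability $k(x)$ has $R=\mu(\rho)k(x)^{-1}$. Gravity and porosity are normalized to one. The usual IPM equation is the case $R=\mathrm{Id}$.

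Every profile $\bar\rho(x_d)$ is a steady state. We set $N:=-\bar\rho'$ and assume throughout that, for some $c_0>0$,
\begin{equation}\label{H}\tag{H}
R\in C_b^\infty(\R^d\times\R;\R^{d\times d}),\quad
R\,\xi\cdot\xi\geq c_0|\xi|^2,\qquad
N\in C_b^\infty(\R),\quad N\geq c_0 .
\end{equation}
Here $C_b^\infty$ means that the function and all its derivatives are bounded. With $\PP$ the Leray projector, the perturbation $b=\rho-\bar\rho$ satisfies
\begin{equation}\label{pert}
\begin{cases}
\partial_tb+u\cdot\nabla b=Nu_d,\\
\PP\big(R(x,\bar\rho+b)\,u+b\,e_d\big)=0,\qquad \dv u=0.
\end{cases}
\end{equation}
We write $x=(x',x_d)$. If $R=\mathrm{Id}$ and $N=1$, the linearized equation damps the frequency $\xi$ at the rate $|\xi'|^2/|\xi|^2$. Elgindi \cite{E} showed that this weak damping implies nonlinear stability in $\R^2$. The sharp Sobolev range $s>2$ was recently reached by Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} and by Li and Li \cite{LL}.

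\smallbreak
\textbf{The goal of this work.}
We ask whether stability depends on the homogeneity of the medium, and which feature of the medium is visible at large times. We show that stability holds under \eqref{H} alone, and that in dimensions two and three the decay exponent does not depend on the medium. The asymptotic profile does depend on it, through a coefficient that is \emph{not} the classical homogenized permeability.

\smallbreak
\textbf{Difficulties.}
The proof in \cite{BCSW} rests on a bound for $\nabla u_2$ in $L^1_tL^\infty_x$, obtained by localizing in the horizontal frequency. Multiplication by a variable coefficient destroys this localization. Since the contrast is arbitrary, the medium cannot be treated as a perturbation of a constant one. For the decay, Nash's argument for variable-coefficient diffusions is not available either: the linearized equation is nonlocal, has no maximum principle and gains no derivative.

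\smallbreak
\textbf{New ideas and strategy.}
The class of heterogeneous media is invariant under the passage to isopycnal coordinates. If $h$ is the displacement of the level sets and $w$ is the flux in the new variables, then \eqref{pert} becomes
\begin{equation}\label{intro-iso}
\partial_th=w_d,\qquad Aw+\nabla M=-Nh\,e_d,\qquad\dv w=0.
\end{equation}
This is the linearized equation for the resistivity $A$, and the whole nonlinearity is the dependence of $A$ on $(h,\nabla h)$. We remove the resulting loss of a derivative by subtracting an explicit divergence-free field from each dyadic block of $w$. With a suitable weight in the energy, every error term is then quadratic in the dissipation.

For the decay, we use that the horizontal part of \eqref{intro-iso} is a scalar elliptic equation on each horizontal slice. The estimates of Meyers and Aronson on these slices take the place of the Fourier symbol.

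\smallbreak
\textbf{Main result in Sobolev spaces.}

\begin{theorem}\label{main}
Let $d\geq2$, $s>1+\frac d2$, and assume \eqref{H}. There exist $\delta,C>0$ such that, if $\|b_0\|_{H^s}\leq\delta$, then \eqref{pert} has a unique global solution $(b,u)\in C(\R_+;H^s)$ with $b(0)=b_0$. It satisfies
\begin{equation}\label{main-est}
\sup_{t\geq0}\|b(t)\|_{H^s}^2+\int_0^\infty\|u(t)\|_{H^s}^2\,dt\leq C\|b_0\|_{H^s}^2,
\qquad \lim_{t\to\infty}\|b(t)\|_{H^s}=0 .
\end{equation}
\end{theorem}

The range of $s$ cannot be enlarged in general, since the statement fails for $d=2$, $s=2$ and $R=\mathrm{Id}$ \cite{BCM}. The decay rate and the asymptotic profile are given in Theorems~\ref{decay} and~\ref{profile}.

\section{Previous results and the role of the medium}

\subsection{Local well-posedness and singular behavior}
For $R=\mathrm{Id}$, the local theory is due to C\'ordoba, Gancedo and Orive \cite{CGO}. Kiselev and Yao \cite{KY} proved growth of derivatives for classes of solutions, provided that they stay smooth. Finite-time blow-up from smooth data without forcing was announced by Dai \cite{Dai} and Zheng \cite{Zh}. Bianchini, C\'ordoba and Mart\'inez-Zoroa \cite{BCM} proved ill-posedness in $H^2(\R^2)$ near the stable linear profile.

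\subsection{Large-time stability near a stratified density}
The following results concern $d=2$ and $R=\mathrm{Id}$. On $\R^2$, Elgindi's theorem \cite{E} was extended to $s>3$ in \cite{BCP,JK} and to $s>2$ in \cite{BCSW,LL}. The profile in these works is linear or close to linear. The paper \cite{BCSW}, which is our starting point, also treats a critical Besov space and proves optimal decay rates. The paper \cite{LL} proves convergence in the top norm. Periodic channels and cylinders are studied in \cite{CCL,Park,BJPW,BMN}, the last two for general decreasing profiles.

Several ingredients of our proof have precedents. Isopycnal coordinates are used in \cite{BD,BCSW}, and with a modified pressure for a free-surface problem in \cite{WY}. Li and Li \cite{LL} avoid the $L^1_tL^\infty_x$ bound by weighting an Eulerian energy with $(1-\partial_2b)^{-2s}$. Our weight is an isopycnal counterpart of theirs. The good unknown goes back to Alinhac \cite{Al}, and Fradin \cite{Fr} used it in isopycnal coordinates for the Euler equations.

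\subsection{Heterogeneous media}
Global results with a permeability jump are known for the Muskat problem \cite{PS,AG}, and layered media have been studied for Darcy convection with diffusion \cite{SWW}. Both problems are parabolic. In hydrology, the interaction of density variations with heterogeneity has been analyzed by perturbation expansions, see for instance \cite{WG}. For a fluid of constant density, a periodic or random medium behaves on large scales like a homogeneous one, whose permeability is the classical homogenized tensor \cite{JKO}. We know of no earlier nonlinear stability theorem for \eqref{ipm} with nonconstant $R$.

\subsection{Plan of the paper and notation}
Section~\ref{s:results} contains the remaining statements and Section~\ref{s:strategy} outlines the proofs. Section~\ref{s:tools} collects the tools. The a priori estimate is proved in Section~\ref{s:apriori} and Theorem~\ref{main} in Section~\ref{s:wp}. Sections~\ref{s:linear} and~\ref{s:nonlinear} treat the linear and the nonlinear large-time behavior.

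We set $n:=d-1$, $\jt:=1+t$ and
\[
R_0(x):=R(x,\bar\rho(x_d)).
\]
A prime on a vector or a differential operator denotes its horizontal part. The norm $\|\cdot\|$ is that of $L^2(\R^d)$, or an operator norm, and $L^2_\sigma$ is the space of divergence-free fields in $L^2$. In mixed norms such as $L^2_v(L^p_h)$, the indices $v$ and $h$ refer to the vertical and horizontal variables. Implicit constants may depend on $d$, $s$, $R$ and $\bar\rho$.

\section{Main results}\label{s:results}

\subsection{Local and global well-posedness results}
Theorem~\ref{main} follows from an a priori estimate and the next statement.

\begin{theorem}[Local well-posedness]\label{local}
Let $s>1+\frac d2$. There exist $\delta_1,T_1,C_1>0$ such that, if $\|b_0\|_{H^s}\leq\delta_1$, then \eqref{pert} has a solution $(b,u)\in C([0,T_1];H^s)$ with $\|b(t)\|_{H^s}\leq C_1\|b_0\|_{H^s}$. Solutions in $C([0,T];H^s)$ are unique for every $T>0$.
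\end{theorem}

\begin{remark}[Miscible displacement]
Let $R=\mu(\rho)\mathrm{Id}$ and add a uniform downward flow of speed $V$. In the moving frame, the quantity $\rho-V\mu(\rho)$ solves \eqref{ipm}. Theorem~\ref{main} therefore gives the nonlinear stability of the traveling profile whenever $\sup V\mu'<1$. This is the critical rate condition of Hill \cite{Hill} and Dumor\'e \cite{Du}.
\end{remark}

\subsection{Time-decay estimates}
For small $b_0$, the level set $\{\rho_0=\bar\rho(z)\}$ is a graph $x_d=z+h_0(x',z)$. We denote by
\begin{equation}\label{volume}
\cV(z):=\int_{\R^n}h_0(x',z)\,dx'
\end{equation}
the signed volume between this graph and its rest position.

\begin{theorem}[Decay in every medium]\label{decay}
Let $d\in\{2,3\}$ and let $R$ be symmetric. If $\delta$ in Theorem~\ref{main} is small enough, there is $\gamma>0$ with the following property. Whenever, in addition, $b_0\in L^1_h(H^2_v)$, we have
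\[
\|b(t)\|\leq C\jt^{-\frac n4},\qquad
\|u(t)\|\leq C\jt^{-\frac12-\frac n4},\qquad
\|u_d(t)\|\leq C\jt^{-\frac12-\frac n4-\gamma},
\]
with $C$ depending on $b_0$. Moreover,
\[
\liminf_{t\to\infty}t^{\frac n4}\|b(t)\|>0\quad\text{if }\cV\not\equiv0,
\qquad
\lim_{t\to\infty}t^{\frac n4}\|b(t)\|=0\quad\text{if }\cV\equiv0 .
\]
\end{theorem}

The norm of $b_0$ in $L^1_h(H^2_v)$ need not be small. It is finite if $b_0\in W^{3,1}$.

\subsection{The effective permeability}
For symmetric $R$, we write
\begin{equation}\label{blocks}
R_0=\begin{pmatrix}K^{-1}&\br\\ \br^T&r_d\end{pmatrix},\qquad K(x)\in\R^{n\times n}.
\end{equation}
Thus $K$ is the permeability, divided by the viscosity, seen by a flow that is forced to be horizontal.

\begin{definition}\label{slices}
The medium has \emph{homogenizable slices} if, for each $z$ in a dense subset of $\R$, there is a matrix $K_*(z)$ with the following property. For every $\xi\in\R^n$ there is a curl-free field $E\in L^2_{\rm loc}(\R^n)$ such that $K(\cdot,z)E$ is divergence-free and, as $\lambda\to\infty$,
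\[
E(\lambda\,\cdot)\rightharpoonup\xi,\qquad K(\lambda\,\cdot,z)E(\lambda\,\cdot)\rightharpoonup K_*(z)\xi\qquad\text{in }L^2_{\rm loc}(\R^n).
\]
\end{definition}

This holds if $K$ is periodic in $x'$. It holds almost surely if $K$ is stationary and ergodic in $x'$ \cite[Chapters 1 and 7]{JKO}. For $d=2$ it holds as soon as $K^{-1}(\cdot,z)$ has a mean value, and $K_*(z)$ is then the harmonic mean of $K(\cdot,z)$. In all cases $K_*$ extends to a Lipschitz function on $\R$, see Section~\ref{s:hom}.

\begin{theorem}[Asymptotic profile]\label{profile}
Under the assumptions of Theorem~\ref{decay}, suppose that the medium has homogenizable slices. Then
\[
\lim_{t\to\infty}t^{\frac n4}\Big\|b(t,x)-t^{-\frac n2}N(x_d)\,H_*\Big(\frac{x'}{\sqrt t},x_d\Big)\Big\|_{L^2_x}=0,
\]
where $H_*\in L^2$ is the value at time one of the solution of the hydrostatic system
\begin{equation}\label{hydro}
\partial_tH=q_d,\qquad q'=-K_*(x_d)\nabla'M,\qquad\partial_dM=-NH,\qquad\dv q=0,
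\end{equation}
with initial datum $\delta_{x'=0}\otimes\cV$. The precise definition is \eqref{Hstar}.
\end{theorem}

If $N$ and $K_*$ are constant, then $\widehat{H_*}(\xi)=\exp(-NK_*\xi'\cdot\xi'/\xi_d^2)\,\widehat\cV(\xi_d)$.

\begin{remark}[Failure of the classical effective permeability]
Take $d=2$, $N=1$ and tilted strata $R=k(x\cdot\nu)^{-1}\mathrm{Id}$. Here $k$ is periodic and nonconstant, and $\nu$ is a unit vector with $\nu_1\nu_2\neq0$. Let $k_H<k_A$ be the harmonic and arithmetic means of $k$. Then $K_*=k_H$, however small the period is. The classical homogenized permeability is $k_H$ along $\nu$ and $k_A$ across it. Replacing the medium by this constant one gives the coefficient
\[
\Big(\frac{\nu_1^2}{k_H}+\frac{\nu_2^2}{k_A}\Big)^{-1}>k_H .
\]
For nearly horizontal strata the ratio of the two coefficients is close to $k_A/k_H$, which can be arbitrarily large.
\end{remark}

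\begin{remark}[Scope]
The threshold $\delta$ depends on the medium, and we do not treat variable porosity or discontinuous permeability. For $R=\mathrm{Id}$ and $d=2$, the paper \cite{BCSW} also obtains a critical Besov result, rates in $H^2$ and the exact rate of $u_2$. We do not extend these.
\end{remark}

\section{Proof strategy}\label{s:strategy}

\subsection{Global well-posedness}
Let $U$ be the velocity in isopycnal coordinates and $J=1+\partial_dh$. The dissipation $\sD=\|U\|_{H^s}$ controls $\nabla'h$ in $H^{s-1}$, but not $\partial_dh$. We shall write the equation for a block $h_j$ of $h$ as
\[
\partial_th_j+\dv'(U'h_j)=W_{j,d}+\text{remainder},\qquad\dv W_j=0,\qquad W_j\approx\Delta_jU .
\]
The Jacobian $J$ solves the same continuity equation without source, so transport conserves $\int Nh_j^2/J$. Because $W_j$ is divergence-free, its vertical component is a horizontal divergence. Any error paired with $W_{j,d}$ therefore receives a horizontal derivative, which supplies a second factor $\sD$. The errors caused by the medium are not small, but they are of lower order, and the $L^2$ energy identity controls them.

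\subsection{Decay estimates}
At large times the flow becomes horizontal. Heuristically, a Laplace transform in time with variable $\zeta$ adds $N/\zeta$ to the vertical resistivity, and $\zeta\sim1/t$. The fluid can no longer pass above or below an obstacle, and each slice is homogenized separately.

For the upper bound, we write the datum as the vertical component of a flux that solves Darcy's law on each slice. For the lower bound, we test the equation against a function adapted to the elliptic operator of each slice. Finally, $A-R_0$ tends to zero, and this allows us to compare \eqref{intro-iso} with the linear flow.

\section{Commutator, composition and elliptic estimates}\label{s:tools}

Let $\Delta_j$ and $S_j$ be the inhomogeneous Littlewood--Paley operators of \cite[Chapter 2]{BCD}. For $j\geq1$, the product $S_{j-1}f\,\Delta_jg$ has spectrum in $\{\frac1{12}2^j\leq|\xi|\leq\frac{10}32^j\}$. We denote by $(c_j)$ a nonnegative sequence with $\sum c_j^2\leq1$, which may depend on time and change from line to line. From now on $s>1+\frac d2$.

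\begin{lemma}[Commutators]\label{comm}
For $j\geq1$, $a\in C_b^\infty$ and $r\geq0$,
\begin{align}
\|\Delta_j(f\partial_ig)-\partial_i(S_{j-1}f\,\Delta_jg)\|&\lesssim c_j2^{-js}\|f\|_{H^s}\|g\|_{H^s},\label{comm1}\\
\|[\Delta_j,a]g\|&\lesssim c_j2^{-j(r+1)}\|g\|_{H^r}.\label{comm2}
\end{align}
\end{lemma}

The proof is recalled in Appendix~\ref{app}. We also use the classical Moser estimate: if $F\in C_b^\infty(\R^d\times[-1,1])$ and $f,g$ are small in $H^s$, then
\begin{equation}\label{moser}
\|F(\cdot,f)-F(\cdot,g)\|_{H^s}\lesssim\|f-g\|_{H^s}.
\end{equation}

By \cite{IKT}, the orientation-preserving $C^1$ diffeomorphisms $X$ of $\R^d$ with $X-\mathrm{id}\in H^s$ form a topological group, and $(f,X)\mapsto f\circ X$ is continuous with values in $H^s$. Continuity at $(0,\mathrm{id})$ and linearity in $f$ give
\begin{equation}\label{compo}
\|f\circ X\|_{H^s}\simeq\|f\|_{H^s}\qquad\text{if }\|X^{-1}-\mathrm{id}\|_{H^s}\text{ is small.}
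\end{equation}

\begin{lemma}[Darcy's operator]\label{darcy}
Let $A$ be a bounded, uniformly coercive matrix field. Then $\PP A$ is an isomorphism of $L^2_\sigma$, and its inverse $T_A$ satisfies $\|T_A-T_{\tilde A}\|\lesssim\|A-\tilde A\|_{L^\infty}$. The operator $T_0:=T_{R_0}$ is bounded on $H^s\cap L^2_\sigma$.
\end{lemma}

\begin{proof}
The first two claims follow from the Lax--Milgram lemma and $T_A-T_{\tilde A}=T_A\PP(\tilde A-A)T_{\tilde A}$. Since $\PP$ commutes with translations, difference quotients show that $T_0\PP$ is bounded on $H^m$ for every integer $m\geq0$. We conclude by interpolation.
\end{proof}

\begin{lemma}[Meyers' estimate on slices \cite{Me}]\label{meyers}
Let $K$ be as in \eqref{blocks}. For $G\in L^2(\R^n)$, let $\Gamma_zG$ be the curl-free field $E\in L^2(\R^n)$ such that $\dv'(K(\cdot,z)E)=\dv'G$. There is $p\in(1,2)$ such that $z\mapsto\Gamma_z$ is bounded and Lipschitz in the operator norms of both $L^2(\R^n)$ and $L^p(\R^n)$.
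\end{lemma}

A short proof is included in Appendix~\ref{app}.

\section{A priori estimates for the IPM equation}\label{s:apriori}

\begin{proposition}\label{apriori}
There exist $\delta_2,C_2>0$, independent of $T$, such that every solution $(b,u)\in C([0,T];H^s)$ of \eqref{pert} with $\sup_{[0,T]}\|b\|_{H^s}\leq\delta_2$ satisfies
\[
\sup_{[0,T]}\|b\|_{H^s}^2+\int_0^T\|u\|_{H^s}^2\,dt\leq C_2^2\|b_0\|_{H^s}^2 .
\]
\end{proposition}

The proof has five steps.

\subsection*{Step 1. Isopycnal coordinates}
Let $\theta:=\bar\rho^{-1}(\rho)$ be the rest height of a particle and $\eta:=x_d-\theta$. Since $b=\bar\rho(x_d-\eta)-\bar\rho(x_d)$, we get $\|\eta\|_{H^s}\simeq\|b\|_{H^s}$ from \eqref{H} and \eqref{moser}. Thus $Y(t,x):=(x',\theta(t,x))$ is a diffeomorphism, with inverse
\[
X(t,y)=(y',y_d+h(t,y)),\qquad h=\eta\circ X .
\]
We define
\begin{equation}\label{defs}
\begin{gathered}
J:=1+\partial_dh,\qquad U:=u\circ X,\qquad \mathcal R:=R(X,\bar\rho(y_d)),\\
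w:=J(DX)^{-1}U=(JU',\,U_d-U'\cdot\nabla'h),\qquad A:=J^{-1}DX^T\mathcal R\,DX .
\end{gathered}
\end{equation}
By Section~\ref{s:tools}, $h$ and $U$ belong to $C([0,T];H^s)$, and
\begin{equation}\label{equiv}
\|h\|_{H^s}\simeq\|b\|_{H^s},\qquad \sD:=\|U\|_{H^s}\simeq\|u\|_{H^s},\qquad \|w\|\simeq\|U\|\simeq\|u\| .
\end{equation}
We put $\varepsilon:=\sup_{[0,T]}\|h\|_{H^s}\lesssim\delta_2$.

\begin{lemma}\label{iso}
We have
\begin{equation}\label{isosys}
\partial_th=w_d,\qquad\PP(Aw+Nh\,e_d)=0,\qquad\dv w=0,
\end{equation}
where $N=N(y_d)$. Consequently,
\begin{equation}\label{energy}
\partial_tJ+\dv'(JU')=0,\qquad\frac12\frac d{dt}\int Nh^2\,dy+\int Aw\cdot w\,dy=0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta$ is $C^1$ in $(t,x)$, so $h$ is $C^1$ in $(t,y)$. Differentiating $\theta(t,X)=y_d$ gives $(\nabla\theta)\circ X=J^{-1}(-\nabla'h,1)$ and $(\partial_t\theta)\circ X=-J^{-1}\partial_th$. Since $\theta$ is transported by $u$, we get $\partial_th=w_d$. For a test function $\varphi$,
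\[
\int w\cdot\nabla\varphi\,dy=\int u\cdot\nabla(\varphi\circ Y)\,dx=0 .
\]
Next write Darcy's law as $Ru+\nabla\pi=-be_d$, compose with $X$ and multiply by $DX^T$:
\[
Aw+\nabla(\pi\circ X)=-\big(\bar\rho(y_d)-\bar\rho(X_d)\big)\nabla X_d .
\]
The right-hand side equals $-\nabla Q-Nh\,e_d$, where $Q:=\int_{y_d}^{X_d}(\bar\rho(y_d)-\bar\rho(z))\,dz$. This proves \eqref{isosys}. Finally, $\partial_tJ=\partial_dw_d=-\dv'w'$ and $\int Nh\,w_d=-\int Aw\cdot w$.
\end{proof}

\subsection*{Step 2. Darcy's law at order $s$}
The matrix $A$ has only $s-1$ derivatives. The next lemma recovers the missing one.

\begin{lemma}\label{elliptic}
The field $\mathcal G:=\PP(R_0U+Nh\,e_d)$ and the slope $\nabla'h$ satisfy
\begin{equation}\label{ell}
\|\mathcal G\|_{H^s}\lesssim\varepsilon\sD,\qquad\|\nabla'h\|_{H^{s-1}}\lesssim\sD .
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=\mathcal RU$. By \eqref{moser}, $\|\mathcal R-R_0\|_{H^s}\lesssim\varepsilon$ and $\|F\|_{H^s}\lesssim\sD$. Since $Aw=DX^TF=F+F_d\nabla h$, we have
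\[
\mathcal G=\PP\big((R_0-\mathcal R)U\big)-\PP(F_d\nabla h).
\]
For any field $v$ we have $\|\PP v\|_{H^s}\simeq\|\PP v\|+\|\curl v\|_{H^{s-1}}$, with $\curl v=(\partial_iv_k-\partial_kv_i)_{i,k}$. The entries of $\curl(F_d\nabla h)$ are $\partial_iF_d\,\partial_kh-\partial_kF_d\,\partial_ih$, and $H^{s-1}$ is an algebra. This gives the first bound. The nonzero entries of $\curl(Nh\,e_d)$ are $\pm N\partial_ih$ with $i<d$. Hence $\|\nabla'h\|_{H^{s-1}}\lesssim\|\mathcal G-\PP R_0U\|_{H^s}\lesssim\sD$.
\end{proof}

\subsection*{Step 3. A divergence-free good unknown}
For $j\geq1$, set $h_j:=\Delta_jh$, $U_j:=\Delta_jU$, $V_j:=S_{j-1}U'$ and
\[
W_j:=\Delta_jw-\big(\partial_d(V_jh_j),\,-\dv'(V_jh_j)\big).
\]
Then
\begin{equation}\label{good}
\partial_th_j+\dv'(V_jh_j)=W_{j,d},\qquad\dv W_j=0 .
\end{equation}
Since $w=U+(U'\partial_dh,-U'\cdot\nabla'h)$, each component of $W_j-U_j$ is a sum of commutators of the form \eqref{comm1}. Therefore
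\begin{equation}\label{WU}
\|W_j-U_j\|\lesssim\varepsilon c_j2^{-js}\sD,\qquad\|W_j\|\lesssim c_j2^{-js}\sD .
\end{equation}
The spectrum of $W_j$ lies in $\{|\xi|\simeq2^j\}$, and $\dv W_j=0$ implies $|\xi||\widehat W_{j,d}|\leq|\xi'||\widehat W_j|$. By Plancherel's theorem,
\begin{equation}\label{gain}
\Big|\int W_{j,d}\,\omega\,dy\Big|\lesssim2^{-j}\|W_j\|\,\|\nabla'\omega\|\qquad\text{for all }\omega\in H^1 .
\end{equation}

\subsection*{Step 4. The weighted block estimate}

\begin{lemma}\label{block}
For every $j\geq1$,
\begin{equation}\label{blockest}
\frac12\frac d{dt}\int\frac NJ\,h_j^2\,dy+c_0\|U_j\|^2\lesssim(\varepsilon+2^{-j})\,c_j^2\,2^{-2js}\sD^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_j:=h_j/J$. By \eqref{energy} and \eqref{good},
\[
J(\partial_t+U'\cdot\nabla')f_j=W_{j,d}+\dv'\big((U'-V_j)h_j\big).
\]
We multiply by $Nf_j$, integrate, and use the equation for $J$ again. This is legitimate because $h_j$ is smooth in space and $J-1\in C_tH^{s-1}\cap C^1_tL^2$. As $N$ depends only on $y_d$, we obtain
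\[
\frac12\frac d{dt}\int\frac NJh_j^2
=\int W_{j,d}\,\Delta_j(Nh)+\int W_{j,d}\,\omega_j-\int Nh_j\,(U'-V_j)\cdot\nabla'f_j
=:I_1+I_2+I_3,
\]
where
\[
\omega_j:=Nf_j-\Delta_j(Nh)=N(J^{-1}-1)h_j-[\Delta_j,N]h .
\]

Since $W_j$ is divergence-free, $I_1=\int W_j\cdot\Delta_j(\mathcal G-R_0U)$. Thus
\[
I_1=-\int R_0U_j\cdot U_j+\int(U_j-W_j)\cdot R_0U_j+\int W_j\cdot\big(\Delta_j\mathcal G-[\Delta_j,R_0]U\big).
\]
The first term is at most $-c_0\|U_j\|^2$. By \eqref{comm2}, \eqref{ell} and \eqref{WU}, the other two are bounded by the right-hand side of \eqref{blockest}.

For $I_2$ we estimate $\nabla'\omega_j$. By \eqref{ell} and \eqref{comm2},
\[
\|\nabla'h_j\|\lesssim c_j2^{j(1-s)}\sD,\qquad
\|\nabla'[\Delta_j,N]h\|=\|[\Delta_j,N]\nabla'h\|\lesssim c_j2^{-js}\sD .
\]
Let $\frac1q=\frac12-\frac1d$. Bernstein's inequality and the embedding $H^{s-2}\hookrightarrow L^d$ give
\[
\|h_j\nabla'J^{-1}\|\lesssim\|h_j\|_{L^q}\|\partial_d\nabla'h\|_{L^d}\lesssim2^j\|h_j\|\,\sD\lesssim\varepsilon c_j2^{j(1-s)}\sD .
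\]
Together with $\|J^{-1}-1\|_{L^\infty}\lesssim\varepsilon$, these bounds yield
\[
\|\nabla'\omega_j\|\lesssim(\varepsilon+2^{-j})c_j2^{j(1-s)}\sD,\qquad\|\nabla'f_j\|\lesssim c_j2^{j(1-s)}\sD .
\]
The bound for $I_2$ now follows from \eqref{gain} and \eqref{WU}. Finally, $\|U'-V_j\|_{L^\infty}\lesssim2^{-j}\sD$ and $\|h_j\|\lesssim\varepsilon c_j2^{-js}$, so $|I_3|\lesssim\varepsilon c_j^22^{-2js}\sD^2$.
\end{proof}

\subsection*{Step 5. Closure and return to the original variables}
We integrate \eqref{blockest} in time, multiply by $2^{2js}$ and sum over $j\geq j_0$. The blocks with $j<j_0$ are bounded by $L^2$ norms. With $C$ independent of $j_0$, this gives
\[
\begin{aligned}
\|h(t)\|_{H^s}^2+\int_0^t\sD^2\leq{}&C\|h_0\|_{H^s}^2+C(\varepsilon+2^{-j_0})\int_0^t\sD^2\\
&+C2^{2j_0s}\Big(\|h(t)\|^2+\int_0^t\|U\|^2\Big).
\end{aligned}
\]
Fix $j_0$ and $\delta_2$ so that $C(\varepsilon+2^{-j_0})\leq\frac12$. By \eqref{energy}, the last bracket is at most $C\|h_0\|^2$. In view of \eqref{equiv}, Proposition~\ref{apriori} follows. \qed

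\section{Well-posedness and convergence}\label{s:wp}

\subsection{Proof of Theorem~\ref{local}}
Darcy's law can be written as
\[
u=-T_0\PP\big(be_d+(R(x,\bar\rho+b)-R_0)u\big).
\]
By Lemma~\ref{darcy}, \eqref{moser} and a Neumann series, its solution $u[b]$ satisfies
\[
\|u[b]-u[\tilde b]\|_{H^s}\lesssim\|b-\tilde b\|_{H^s},\qquad u[0]=0,
\]
when $b,\tilde b$ are small in $H^s$. Testing the difference of two Darcy laws with $u-\tilde u$ also gives, without smallness,
\begin{equation}\label{L2diff}
\|u-\tilde u\|\lesssim(1+\|\tilde u\|_{L^\infty})\|b-\tilde b\| .
\end{equation}

Set $b^0=0$, $u^m=u[b^m]$, and solve $\partial_tb^{m+1}+u^m\cdot\nabla b^{m+1}=Nu^m_d$ with datum $b_0$. By the $H^s$ theory of transport equations \cite[Theorems 3.14 and 3.19]{BCD},
\[
\|b^{m+1}(t)\|_{H^s}\leq Ce^{C\int_0^t\|u^m\|_{H^s}}\Big(\|b_0\|_{H^s}+\int_0^t\|u^m\|_{H^s}\Big).
\]
For suitable $C_1$ and small $T_1,\delta_1$, induction gives $\|b^m\|_{H^s}\leq C_1\|b_0\|_{H^s}$ on $[0,T_1]$. By \eqref{L2diff},
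\[
\|(b^{m+1}-b^m)(t)\|\lesssim\int_0^t\|b^m-b^{m-1}\|\,d\tau ,
\]
so the sequence converges in $C([0,T_1];L^2)$. The limit is a solution in $L^\infty_tH^s$. It solves a linear transport equation whose velocity and source are in $L^\infty_tH^s$, so it is continuous in $H^s$ by \cite[Theorem 3.19]{BCD}. Uniqueness follows from \eqref{L2diff} and Gronwall's lemma in $L^2$. \qed

\subsection{Convergence in the energy norm}\label{s:B}
Let $\cH$ be $L^2(\R^d)$ with the scalar product $\langle f,g\rangle=\int Nfg$. Define
\[
B:\cH\to L^2_\sigma,\qquad Bf:=\PP(Nf\,e_d),\qquad\text{so that}\quad B^*w=w_d .
\]
The operator $B$ is injective, because $Bf=0$ implies $\nabla'f=0$. System \eqref{isosys} reads
\begin{equation}\label{abstract}
\partial_th=B^*w,\qquad w=-T_{A(t)}Bh .
\end{equation}

\begin{lemma}\label{L2conv}
Let $A(t)$ be bounded and coercive, uniformly in $t\geq0$. Then every solution $h\in C(\R_+;\cH)$ of \eqref{abstract} tends to zero in $L^2$.
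\end{lemma}

\begin{proof}
We have $\|w\|\simeq\|Bh\|$. By the energy identity, $\|h\|_\cH$ is nonincreasing and $\int_0^\infty\|Bh\|^2<\infty$. Let $\Pi$ be the spectral projector of $B^*B$ on $[0,\kappa^2]$. Then $\|B\Pi h\|\leq\|Bh\|$, and
\[
\frac12\frac d{dt}\|\Pi h\|_\cH^2=\int w\cdot B\Pi h\lesssim\|Bh\|^2,\qquad\|(1-\Pi)h\|_\cH\leq\kappa^{-1}\|Bh\| .
\]
Since $\|Bh\|\to0$ along a sequence of times tending to infinity, we get, for every $T$,
\[
\lim_{t\to\infty}\|h(t)\|_\cH^2\leq\|\Pi h(T)\|_\cH^2+C\int_T^\infty\|Bh\|^2\,dt .
\]
Let $\kappa\to0$, using the injectivity of $B$, and then let $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We may assume $C_1,C_2\geq1$, and we choose $\delta$ with $C_1C_2\delta\leq\min(\delta_1,\delta_2)$. Suppose that the solution exists on $[0,mT_1]$ with $\|b\|_{H^s}\leq C_2\|b_0\|_{H^s}$. Theorem~\ref{local} extends it to $[0,(m+1)T_1]$ with $\|b\|_{H^s}\leq\delta_2$, and Proposition~\ref{apriori} restores the bound $C_2\|b_0\|_{H^s}$. By induction, the solution is global and satisfies the inequality in \eqref{main-est}.

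By Lemma~\ref{L2conv}, each block of $h$ tends to zero in $L^2$. Integrating \eqref{blockest} from a time $T$ and summing over $j\geq j_1$, we find
\[
\limsup_{t\to\infty}\|h(t)\|_{H^s}^2\lesssim\sum_{j\geq j_1}2^{2js}\|h_j(T)\|^2+\int_T^\infty\sD^2\,dt .
\]
Let $j_1\to\infty$ and then $T\to\infty$. By \eqref{equiv}, $\|b(t)\|_{H^s}\to0$. \qed

\section{Linear decay}\label{s:linear}

In the rest of the paper $R$ is symmetric and $n\in\{1,2\}$. The linearized equation is $\partial_th+Lh=0$, where
\[
L:=B^*T_0B .
\]
This operator is bounded, self-adjoint and nonnegative on $\cH$, and $\|Bf\|\simeq\|L^{1/2}f\|$. Hence $B=B_1L^{1/2}$ for a bounded operator $B_1$, and the spectral theorem gives
\begin{equation}\label{smoothing}
\begin{gathered}
\|Be^{-tL}\|+\|e^{-tL}B^*\|\lesssim\jt^{-\frac12},\qquad
\|Le^{-tL}\|+\|Be^{-tL}B^*\|\lesssim\jt^{-1},\\
\|Le^{-tL}B^*\|\lesssim\jt^{-\frac32},\qquad
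\lim_{t\to\infty}t^{\frac12}\|e^{-tL}B^*g\|=0\quad\text{for each }g\in L^2_\sigma .
\end{gathered}
\end{equation}
Let $\cY:=H^2\cap L^1_h(H^2_v)$. By Minkowski's inequality, $\|\partial_d^if\|_{L^2_v(L^1_h)}\leq\|f\|_\cY$ for $i\leq2$. For $f\in\cY$ we write $\cV_f(z):=\int f(y',z)\,dy'$. Let $P_\kappa=\chi(D'/\kappa)$, where $\chi\in C_c^\infty(\R^n)$ is even and equal to one near the origin.

\begin{theorem}[Linear decay]\label{linear}
Let $f\in\cY$.
\begin{enumerate}
\item[(i)] We have $\|e^{-tL}f\|\lesssim\jt^{-\frac n4}\|f\|_\cY$. If $\cV_f\equiv0$, then $\|e^{-tL}f\|=o(t^{-\frac n4})$.
\item[(ii)] If $\cV_f\not\equiv0$, then $\liminf_{t\to\infty}t^{\frac n4}\|e^{-tL}f\|>0$.
\item[(iii)] If the medium has homogenizable slices, then
\[
\big\|e^{-tL}f-t^{-\frac n2}H_*(y'/\sqrt t,y_d)\big\|=o(t^{-\frac n4}),
\]
with $H_*$ given by \eqref{Hstar}.
\end{enumerate}
\end{theorem}

\subsection{Upper bounds}
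The main point is that horizontal frequencies much larger than $t^{-1/2}$ in the datum contribute little at time $t$.

\begin{lemma}\label{tail}
There is $\alpha\in(0,1)$ such that, for $1\leq\Lambda\leq\sqrt t$,
\[
\|e^{-tL}(1-P_{\Lambda/\sqrt t})f\|\lesssim\Lambda^{-\alpha}t^{-\frac n4}\|f\|_\cY .
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_\cY=1$. Let $\kappa$ run over the numbers $2^m\Lambda/\sqrt t\leq1$, $m\geq0$. Set $f_\kappa:=(P_{2\kappa}-P_\kappa)f$, except for the largest $\kappa$, where $f_\kappa:=(1-P_\kappa)f$. The $f_\kappa$ add up to $(1-P_{\Lambda/\sqrt t})f$, so it suffices to prove
\begin{equation}\label{piece}
\|e^{-tL}f_\kappa\|\lesssim t^{-\frac n4}(\kappa\sqrt t)^{-\alpha}.
\end{equation}
Write $f_\kappa=\dv'\Psi$ with $\Psi:=\nabla'(\Delta')^{-1}f_\kappa$. For $1<p\leq2$ and $i\leq2$,
\begin{equation}\label{Psi}
\|\partial_d^i\Psi\|_{L^2_v(L^p_h)}+\|\partial_d^if_\kappa\|_{L^2_v(L^p_h)}\lesssim\kappa^{n-1-\frac np}.
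\end{equation}
This is Bernstein's inequality. For the largest $\kappa$, it follows from Mikhlin's theorem and interpolation between $L^1_h$ and $L^2_h$.

If $n=1$, the field $q:=(-\partial_d\Psi,f_\kappa)$ is divergence-free, $f_\kappa=B^*q$ and $\|q\|\lesssim\kappa^{-1/2}$. Then \eqref{smoothing} gives \eqref{piece} with $\alpha=\frac12$.

If $n=2$, this choice of $q$ gives only $\alpha=0$. We choose instead a flux that solves Darcy's law on each slice. Let $p$ be as in Lemma~\ref{meyers} and $\alpha:=\frac2p-1$. Define
\[
E(\cdot,z):=\Gamma_z\big(\partial_d\Psi-K\br f_\kappa\big)(\cdot,z),\qquad
q:=\big(-K(E+\br f_\kappa),\,f_\kappa\big).
\]
Then $\dv'q'=-\partial_df_\kappa$, so $\dv q=0$. Moreover $(R_0q)'=-E$ by \eqref{blocks}. Lemma~\ref{meyers} and \eqref{Psi} give
\[
\|E\|+\|q\|\lesssim1,\qquad\|E\|_{L^2_v(L^p_h)}+\|\partial_dE\|_{L^2_v(L^p_h)}\lesssim\kappa^{-\alpha}.
\]
Since $E$ is horizontally curl-free, we can write $E=E_\flat+\nabla'M_\sharp$, where
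\[
E_\flat:=P_{1/\sqrt t}E,\qquad M_\sharp:=(\Delta')^{-1}\dv'(E-E_\flat).
\]
We apply Bernstein's inequality from $L^p_h$ to $L^2_h$ on each horizontal dyadic block and sum. As $0<\alpha<1$, we get
\[
\|E_\flat\|\lesssim(\kappa\sqrt t)^{-\alpha},\qquad\|\partial_dM_\sharp\|\lesssim\sqrt t\,(\kappa\sqrt t)^{-\alpha}.
\]
Set $\phi:=N^{-1}\big(\partial_dM_\sharp+(R_0q)_d\big)$. Since $\kappa\leq1\leq t$, we also have $\|\phi\|\lesssim\sqrt t\,(\kappa\sqrt t)^{-\alpha}$. By construction,
\[
R_0q=-\nabla M_\sharp-(E_\flat,0)+N\phi\,e_d .
\]
Applying $B^*T_0\PP$, we obtain
\[
f_\kappa=L\phi-B^*T_0\PP(E_\flat,0).
\]
Now \eqref{smoothing} gives $\|e^{-tL}f_\kappa\|\lesssim t^{-1}\|\phi\|+t^{-1/2}\|E_\flat\|$, which is \eqref{piece}.
\end{proof}

Let $\mathcal S_\lambda g(y):=\lambda^{n/2}g(\lambda y',y_d)$. This map is unitary on $\cH$. Set
\[
L_\lambda:=\lambda^2\mathcal S_\lambda L\mathcal S_\lambda^{-1},\qquad f^\lambda:=\lambda^{\frac n2}\mathcal S_\lambda f .
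\]
With $\lambda=\sqrt t\geq\Lambda\geq1$, Lemma~\ref{tail} says that
\begin{equation}\label{rescaled}
t^{\frac n4}\mathcal S_\lambda e^{-tL}f=e^{-L_\lambda}f^\lambda,\qquad
\|e^{-L_\lambda}(1-P_\Lambda)f^\lambda\|\lesssim\Lambda^{-\alpha}\|f\|_\cY .
\end{equation}
The horizontal Fourier transform of $f^\lambda$ is $\widehat f(\xi'/\lambda,z)$. It is bounded by $\|f(\cdot,z)\|_{L^1}$ and tends to $\cV_f(z)$. Hence $\|P_1f^\lambda\|\lesssim\|f\|_\cY$ and, by dominated convergence,
\begin{equation}\label{lowconv}
P_\Lambda f^\lambda\to P_\Lambda(\delta_{y'=0}\otimes\cV_f)\quad\text{in }L^2\text{ as }\lambda\to\infty .
\end{equation}
Part (i) of Theorem~\ref{linear} follows.

\subsection{Sharpness in every medium}
We prove part (ii). Let $h=e^{-tL}f$ and $w=-T_0Bh$, so that $R_0w+\nabla M=-Nh\,e_d$ for some $\nabla M\in L^2$. Constants may now depend on $f$. By (i) and \eqref{smoothing},
\begin{equation}\label{Mdecay}
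\|\nabla'M\|\lesssim\jt^{-\frac12-\frac n4},\qquad\|\partial_dM\|\lesssim\jt^{-\frac n4}.
\end{equation}

The function $\cV_f\in L^2(\R)$ is not constant, so there is $a\in C_c^\infty(\R)$ with $\int\cV_f\,\partial_za\,dz=1$. For $\Lambda\geq2$ and $\ell\geq1$, define on each slice
\[
\Theta(\cdot,z):=\big(1-\ell^2\dv'K(\cdot,z)\nabla'\big)^{-1}\mathbf 1_{\{|y'|<\Lambda\ell\}} .
\]
Energy estimates for this equation and for its derivative in $z$ give, uniformly in $z$,
\begin{equation}\label{Theta}
\|\partial_z\Theta\|_{L^2_h}+\ell\|\nabla'\Theta\|_{L^2_h}+\ell^2\|\dv'(K\nabla'\Theta)\|_{L^2_h}\leq C_\Lambda\ell^{\frac n2}.
\end{equation}
By Aronson's theorem \cite{Ar}, the heat kernel of $\dv'K(\cdot,z)\nabla'$ at time $\tau$ is nonnegative, has mass one, and is bounded by $C\tau^{-n/2}e^{-c|x'-y'|^2/\tau}$. The constants depend only on the ellipticity. Writing the resolvent as a Laplace transform, and then using Caccioppoli's inequality for $1-\Theta$, we find
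\begin{equation}\label{aronson}
0\leq\Theta\leq1,\qquad
\sup_{|y'|<\ell}(1-\Theta)+\|\nabla'\Theta\|_{L^2(|y'|<\ell/2)}\lesssim e^{-c\Lambda}.
\end{equation}

Put $\psi:=a(y_d)\Theta$, $G:=K\nabla'\psi$ and $\varphi:=\partial_d\psi-\br\cdot G$. Then $\|\varphi\|\leq C_\Lambda\ell^{n/2}$, $\|G\|\leq C_\Lambda$ and
\[
\int f\varphi=1+\int a\,\partial_df\,(1-\Theta)-\int f\,\br\cdot G .
\]
By \eqref{aronson}, the region $|y'|<\ell/2$ contributes $O(e^{-c\Lambda})$ to the last two integrals. Its complement contributes $o(1)$ as $\ell\to\infty$, since $a\,\partial_df\in L^1$ and $f\in L^2$. We fix $\Lambda$ so that $\int f\varphi\geq\frac12$ for all large $\ell$.

From $\int w\cdot\nabla\psi=0$ and $w'=-K(\nabla'M+\br w_d)$, we get
\[
\frac d{dt}\int h\varphi=\int w_d\,\varphi=\int\nabla'M\cdot G .
\]
After a horizontal Fourier transform, the one-dimensional inequality $\|g\|_{L^\infty}^2\leq\|g\|_{L^2}\|\partial_zg\|_{L^2}$ gives
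\[
\sup_z\big\||D'|^{\frac12}M(\cdot,z)\big\|_{L^2_h}^2\lesssim\|\nabla'M\|\,\|\partial_dM\| .
\]
By \eqref{Theta} and interpolation, $\||D'|^{-1/2}\dv'G(\cdot,z)\|_{L^2_h}\lesssim|a(z)|\,\ell^{(n-3)/2}$. With \eqref{Mdecay}, this yields
\[
\Big|\frac d{dt}\int h\varphi\Big|\lesssim\jt^{-\frac{n+1}4}\ell^{\frac{n-3}2},
\qquad\text{so}\qquad
\int h(t)\varphi\geq\frac12-C\Big(\frac{\sqrt t}{\ell}\Big)^{\frac{3-n}2}.
\]
Given a large time $t$, take for $\ell$ a large fixed multiple of $\sqrt t$. Then $\frac14\leq\|h(t)\|\|\varphi\|\lesssim t^{n/4}\|h(t)\|$. \qed

\subsection{Homogenization of the slices}\label{s:hom}
We prove part (iii) by the method of oscillating test functions of Murat and Tartar. Recall the div--curl lemma \cite[Chapter 1]{JKO}: if a curl-free and a divergence-free sequence converge weakly in $L^2_{\rm loc}$, then their scalar product converges to that of the limits in the sense of distributions.

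Let $E$ and $\tilde E$ be the fields of Definition~\ref{slices} for $(z,\xi)$ and $(\tilde z,\tilde\xi)$. A subscript $\lambda$ on $E$, $K$, $\br$ or $r_d$ means evaluation at $\lambda y'$. The div--curl lemma gives
\[
K_\lambda(\cdot,z)E_\lambda\cdot\tilde E_\lambda\to K_*(z)\xi\cdot\tilde\xi .
\]
Taking $\tilde z=z$ and using weak lower semicontinuity, we see that $K_*$ is symmetric, bounded and coercive, uniformly in $z$. We also see that
\begin{equation}\label{Ebound}
\limsup_{\lambda\to\infty}\|\phi E_\lambda\|\lesssim|\xi|\,\|\phi\|\qquad\text{for }\phi\in C_c^\infty(\R^d).
\end{equation}
Exchanging the roles of $z$ and $\tilde z$ and subtracting, we get $|K_*(z)-K_*(\tilde z)|\lesssim|z-\tilde z|$. Thus $K_*$ extends to $\R$.

\smallskip\noindent\emph{The limit operator.}
We say that $H\in\cH$ is in the domain of $L_*$ if there exist $q\in L^2_\sigma$ and $\nabla M\in L^2$ such that
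\[
q'=-K_*\nabla'M,\qquad\partial_dM=-NH,
\]
and we then set $L_*H:=-q_d$. This is well defined. Indeed, an $L^2$ field independent of $y_d$ vanishes, so $H=0$ forces $\nabla M=0$ and then $q=0$. Since
\[
\langle L_*H,\tilde H\rangle=\int q_d\,\partial_d\tilde M=\int K_*\nabla'M\cdot\nabla'\tilde M,
\]
the operator $L_*$ is symmetric and nonnegative. For $\zeta>0$ and $g\in\cH$, the equation $(\zeta+L_*)H=g$ is equivalent to
\[
\dv'(K_*\nabla'M)+\partial_d\big(\zeta N^{-1}\partial_dM+g\big)=0 ,
\]
which the Lax--Milgram lemma solves. Hence $L_*$ is self-adjoint, and \eqref{hydro} is the equation $\partial_tH+L_*H=0$.

\begin{lemma}\label{resolvent}
As $\lambda\to\infty$, $e^{-L_\lambda}\to e^{-L_*}$ strongly on $\cH$.
\end{lemma}

\begin{proof}
Fix $\zeta>0$ and $g\in\cH$, and let $H_\lambda:=(\zeta+L_\lambda)^{-1}g$. Put $w:=-T_0B\mathcal S_\lambda^{-1}H_\lambda$ and $q_\lambda:=(\lambda\mathcal S_\lambda w',\lambda^2\mathcal S_\lambda w_d)$. Then $\dv q_\lambda=0$ and $q_{\lambda,d}=\zeta H_\lambda-g$. Darcy's law becomes
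\begin{equation}\label{scaled}
\begin{aligned}
q_\lambda'&=-K_\lambda\big(\nabla'M_\lambda+\lambda^{-1}\br_\lambda q_{\lambda,d}\big),\\
\partial_dM_\lambda&=-NH_\lambda-\lambda^{-1}\br_\lambda\cdot q_\lambda'-\lambda^{-2}r_{d,\lambda}\,q_{\lambda,d}.
\end{aligned}
\end{equation}
The functions $H_\lambda$ are bounded in $L^2$, and $\|q'_\lambda\|^2\lesssim\langle L_\lambda H_\lambda,H_\lambda\rangle$ is bounded as well. So $q_\lambda$ and $\nabla M_\lambda$ are bounded in $L^2$. Let $(H,q,\nabla M)$ be a weak limit point. It satisfies $\dv q=0$, $q_d=\zeta H-g$ and $\partial_dM=-NH$.

Let $E$ be associated with $(z,\xi)$, $|\xi|=1$. On $\R^d$, the field $(E_\lambda,0)$ is curl-free and $(K_\lambda(\cdot,z)E_\lambda,0)$ is divergence-free. By the div--curl lemma,
\[
\big(q'_\lambda+K_\lambda(\cdot,z)\nabla'M_\lambda\big)\cdot E_\lambda\to\big(q'+K_*(z)\nabla'M\big)\cdot\xi .
\]
By \eqref{scaled}, the bracket on the left is $(K_\lambda(\cdot,z)-K_\lambda(\cdot,y_d))\nabla'M_\lambda+o(1)$ in $L^2$. Both $K$ and $K_*$ are Lipschitz in the height. Hence \eqref{Ebound} gives, for $\phi\in C_c^\infty$ supported in $|y_d-z|\leq\epsilon$,
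\[
\Big|\int\phi\,\big(q'+K_*(y_d)\nabla'M\big)\cdot\xi\Big|\lesssim\epsilon\|\phi\| .
\]
A general test function splits into $O(1/\epsilon)$ such pieces, whose $L^2$ norms add up to $O(\epsilon^{-1/2})$. Letting $\epsilon\to0$, we get $q'=-K_*\nabla'M$. Therefore $H_\lambda\rightharpoonup(\zeta+L_*)^{-1}g$.

The functions $\zeta\mapsto\langle(\zeta+L_\lambda)^{-1}g,g\rangle$ are convex and converge pointwise to a smooth function. Their derivatives $-\|H_\lambda\|_\cH^2$ therefore converge to $-\|H\|_\cH^2$, and $H_\lambda\to H$ strongly. Finally, $e^{-L_\lambda}$ is a fixed continuous function of $(1+L_\lambda)^{-1}$, whose spectrum lies in $[0,1]$. Polynomial approximation concludes the proof.
\end{proof}

By \eqref{rescaled}, \eqref{lowconv} and Lemma~\ref{resolvent},
\[
\limsup_{\lambda\to\infty}\big\|e^{-L_\lambda}f^\lambda-e^{-L_*}P_\Lambda(\delta_{y'=0}\otimes\cV_f)\big\|\lesssim\Lambda^{-\alpha}\|f\|_\cY .
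\]
It follows that the limit
\begin{equation}\label{Hstar}
H_*:=\lim_{\Lambda\to\infty}e^{-L_*}P_\Lambda(\delta_{y'=0}\otimes\cV_f)
\end{equation}
exists in $L^2$, and that $e^{-L_\lambda}f^\lambda\to H_*$. This is part (iii), and Theorem~\ref{linear} is proved. \qed

\section{Nonlinear decay}\label{s:nonlinear}

Let $b$ be as in Theorem~\ref{decay}. At $t=0$, we have
\[
\partial_dh_0=\frac{\partial_d\eta}{1-\partial_d\eta}\circ X,\qquad
\partial_d^2h_0=\frac{\partial_d^2\eta}{(1-\partial_d\eta)^3}\circ X .
\]
Since $b_0$ is small in $W^{1,\infty}$, this gives $\|h_0(y',\cdot)\|_{H^2}\lesssim\|b_0(y',\cdot)\|_{H^2}$ on almost every vertical line. Thus $h_0\in\cY$, and $\cV_{h_0}=\cV$. Set
\[
\sigma:=\frac12+\frac n4\in\Big\{\frac34,1\Big\}.
\]
By Theorem~\ref{linear} and \eqref{smoothing}, with constants depending on $b_0$,
\begin{equation}\label{free}
\|Be^{-tL}h_0\|\lesssim\jt^{-\sigma},\qquad\|Le^{-tL}h_0\|\lesssim\jt^{-\sigma-\frac12}.
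\end{equation}
By \eqref{abstract},
\begin{equation}\label{duhamel}
h(t)=e^{-tL}h_0-\int_0^te^{-(t-\tau)L}B^*g(\tau)\,d\tau,\qquad g:=(T_A-T_0)Bh .
\end{equation}
Lemma~\ref{darcy} and \eqref{defs} give, with $C$ independent of $b_0$,
\begin{equation}\label{gbound}
\|g\|\leq C\|h\|_{W^{1,\infty}}\|Bh\|\leq C\delta\|Bh\| .
\end{equation}

\subsection{A first algebraic rate}
Define $\mathcal Mg(t):=\int_0^tBe^{-(t-\tau)L}B^*g(\tau)\,d\tau$, so that $Bh=Be^{-tL}h_0-\mathcal Mg$. The energy estimate for $\partial_tv+Lv=B^*g$ shows that $\mathcal M$ is bounded on $L^2(0,T;L^2_\sigma)$, uniformly in $T$. We insert a power weight by Stein's argument \cite{St}. For $\beta=\frac18$, \eqref{smoothing} gives
\[
\big\|\jt^\beta\mathcal Mg(t)-\mathcal M(\langle\cdot\rangle^\beta g)(t)\big\|
\lesssim\int_0^t\frac{\jt^\beta-\langle\tau\rangle^\beta}{t-\tau}\|g(\tau)\|\,d\tau
\leq\jt^{\beta-1}\int_0^t\|g(\tau)\|\,d\tau .
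\]
Since $\beta<\frac12$, Hardy's inequality shows that $\mathcal M$ is also bounded for the norm $\|\jt^\beta g\|_{L^2(0,T;L^2)}$. For small $\delta$, \eqref{gbound} allows us to absorb $\mathcal Mg$. As $\sigma-\beta>\frac12$, \eqref{free} yields
\[
\int_0^\infty\jt^{\frac14}\|Bh\|^2\,dt<\infty .
\]
Since $h(t)\to0$, the energy identity gives $\|h(t)\|^2\lesssim\int_t^\infty\|Bh\|^2\lesssim\jt^{-1/4}$. Interpolating with the uniform $H^s$ bound, we find $\gamma\in(0,\frac18)$, depending only on $s$ and $d$, such that
\begin{equation}\label{gamma}
\|h(t)\|_{W^{1,\infty}}\lesssim\jt^{-\gamma},\qquad\|g(t)\|\lesssim\jt^{-\gamma}\|Bh(t)\| .
\end{equation}

\subsection{$L^2$ decay of the velocity}
Suppose that $\|Bh\|\lesssim\jt^{-a}$ for some $a\in[0,\sigma]$. This is true for $a=0$. By \eqref{smoothing} and \eqref{gamma},
\[
\|\mathcal Mg(t)\|\lesssim\int_0^t\langle t-\tau\rangle^{-1}\langle\tau\rangle^{-a-\gamma}\,d\tau\lesssim\jt^{-\min(1,\,a+\gamma/2)}.
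\]
By \eqref{free}, the exponent $a$ improves to $\min(\sigma,a+\frac\gamma2)$. After finitely many steps,
\begin{equation}\label{velocity}
\|u\|\simeq\|Bh\|\lesssim\jt^{-\sigma},\qquad\|g\|\lesssim\jt^{-\sigma-\gamma}.
\end{equation}
Applying $L$ to \eqref{duhamel} and using \eqref{smoothing} and \eqref{free}, we get $\|Lh\|\lesssim\jt^{-\sigma-\gamma}$. Since $w_d=-Lh-B^*g$ and $U_d=w_d+U'\cdot\nabla'h$, it follows that
\begin{equation}\label{vertical}
\|u_d\|\lesssim\jt^{-\sigma-\gamma}.
\end{equation}

\subsection{Comparison with the linear flow}
We claim that
\begin{equation}\label{asymlin}
\|h(t)-e^{-tL}h_0\|=o(t^{-\frac n4}).
\end{equation}
If $n=1$, then \eqref{smoothing} and \eqref{velocity} bound the integral in \eqref{duhamel} by
\[
C\int_0^t\langle t-\tau\rangle^{-\frac12}\langle\tau\rangle^{-\frac34-\gamma}\,d\tau\lesssim\jt^{-\frac14-\gamma}.
\]
If $n=2$, the interval $[\frac t2,t]$ contributes $O(t^{-\frac12-\gamma})$. On $[0,\frac t2]$, the quantity $t^{1/2}\|e^{-(t-\tau)L}B^*g(\tau)\|$ is bounded by the integrable function $C\|g(\tau)\|$. It tends to zero for each $\tau$, by the last statement in \eqref{smoothing}. Dominated convergence proves \eqref{asymlin}.

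\begin{proof}[Proof of Theorem~\ref{decay}]
We have $b\circ X=\bar\rho(y_d)-\bar\rho(y_d+h)$, so $\|b\|\simeq\|h\|$. The statements on $b$ follow from \eqref{asymlin} and Theorem~\ref{linear} (i)--(ii). Those on $u$ are \eqref{velocity} and \eqref{vertical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
For $\phi\in L^2$, write $\phi_t(y):=t^{-n/2}\phi(y'/\sqrt t,y_d)$. We have $b\circ X=Nh+O(h^2)$ and $\|h\|_{L^\infty}\to0$. Hence \eqref{asymlin} and Theorem~\ref{linear} (iii) give
\[
\|b\circ X-(NH_*)_t\|=o(t^{-\frac n4}).
\]
For $\phi\in C_c^\infty$, we have $t^{n/4}\|\phi_t\circ X-\phi_t\|\leq C_\phi\|h\|_{L^\infty}\to0$. Composition with $X$ is uniformly bounded on $L^2$, so this convergence extends by density to $\phi=NH_*$. Therefore
\[
\|b-(NH_*)_t\|\lesssim\|b\circ X-(NH_*)_t\circ X\|=o(t^{-\frac n4}).\qedhere
\]
\end{proof}

\appendix

\section{Proofs of the commutator and slice estimates}\label{app}

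\begin{proof}[Proof of Lemma~\ref{comm}]
Bony's decomposition gives
\[
\begin{aligned}
\Delta_j(fv)-S_{j-1}f\,\Delta_jv
={}&\sum_{|k-j|\leq4}\Big([\Delta_j,S_{k-1}f]\Delta_kv+(S_{k-1}-S_{j-1})f\,\Delta_j\Delta_kv\Big)\\
&+\sum_{k\geq j-4}\Delta_j\big(\Delta_kf\,S_{k+2}v\big).
\end{aligned}
\]
By the first-order commutator estimate \cite[Lemma 2.97]{BCD}, the $L^2$ norm of the first sum is at most $C2^{-j}\|f\|_{W^{1,\infty}}\sum_{|k-j|\leq4}\|\Delta_kv\|$.

For \eqref{comm1}, take $v=\partial_ig$. The second sum is bounded by $C\|\nabla g\|_{L^\infty}\sum_{k\geq j-4}\|\Delta_kf\|$. The remaining term $\partial_iS_{j-1}f\,\Delta_jg$ is bounded by $C\|\nabla f\|_{L^\infty}\|\Delta_jg\|$. We conclude with $H^s\hookrightarrow W^{1,\infty}$ and Young's inequality for series.

For \eqref{comm2}, take $f=a$ and $v=g$. Since $\|\Delta_ka\|_{L^\infty}\lesssim2^{-k(r+2)}$, both the second sum and $(a-S_{j-1}a)\Delta_jg$ are bounded by $C2^{-j(r+2)}\|g\|$.
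\end{proof}

\begin{proof}[Proof of Lemma~\ref{meyers}]
Let $\mathbb Q:=\nabla'(\Delta')^{-1}\dv'$, and choose $\epsilon>0$ such that $\|\mathrm{Id}-\epsilon K\|_{L^\infty}<1$. The equation for $E$ is equivalent to
\[
E=\mathbb Q\big(\mathrm{Id}-\epsilon K(\cdot,z)\big)E+\epsilon\,\mathbb QG .
\]
The operator $\mathbb Q$ has norm one on $L^2$ and is bounded on $L^{3/2}$. By interpolation, its norm on $L^p$ is at most $1+o(1)$ as $p\uparrow2$. For $p$ close to $2$, the Neumann series therefore converges in both $L^2$ and $L^p$, uniformly in $z$. The Lipschitz bound follows from
\[
\Gamma_z-\Gamma_{\tilde z}=\Gamma_z\big(K(\cdot,\tilde z)-K(\cdot,z)\big)\Gamma_{\tilde z}.\qedhere
\]
\end{proof}

\end{document}
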